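\documentclass[10pt]{article}

\usepackage[british]{babel}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage[a4paper,textwidth=6in,textheight=9in]{geometry}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}

\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\rk}{rk}
\newcommand{\F}{\mathbb{F}_2}
\newcommand{\N}{\mathbb{N}}
\newcommand{\hR}{\widehat{R}}

\title{Separating the small index property from automatic continuity for profinite and oligomorphic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct a countable $\omega$-categorical structure whose automorphism group has the small index property but admits a discontinuous homomorphism to a Polish group. This settles a question of Elliott, Jonu\v{s}as, Mesyan, Mitchell, Morayne and P\'eresse, in the form recorded by Marimon and Pinsker. The example is lifted from a profinite group with the same two features.
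\end{abstract}

2020 Mathematics Subject Classification 03C35, 20B27, 20E18, 54H11

keywords: small index property, automatic continuity, profinite group, oligomorphic group, rank metric

\section{Introduction}
\label{sect:1}

We write $\Sym(\Omega)$ for the group of permutations of a set~$\Omega$. For countable~$\Omega$, its closed subgroups are the automorphism groups of structures on~$\Omega$. A topological group has the `small index property' if each of its subgroups of index less than~$2^{\aleph_0}$ is open. It has `automatic continuity' if each homomorphism from it to a second countable topological group is continuous. Our main result is that, for closed subgroups of $\Sym(\N)$, the first property does not imply the second. We give a profinite example~$G$ (Theorems~\ref{3.4} and~\ref{4.3}), and from it obtain an example which is the automorphism group of an $\omega$-categorical structure (Theorem~\ref{5.3}). In both cases the discontinuous homomorphism takes its values in a Polish group with a bi-invariant metric. Some authors require only subgroups of countable index to be open, or allow all separable groups as targets, and our examples serve for these conventions too.

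The small index property was proved for $\Sym(\N)$ in~\cite{DNT}, for $\Aut(\mathbb{Q},<)$ in~\cite{Truss}, and for the random graph and the $\omega$-stable $\omega$-categorical structures in~\cite{HHLS}. Automatic continuity came later, for groups with ample generics in~\cite{KR} and for $\Aut(\mathbb{Q},<)$ in~\cite{RS}. It implies that all subgroups of countable index are open, as one sees from the actions on cosets. The converse was known to fail for topological groups in general~\cite{EJMMMP}. Whether it holds for automorphism groups of $\omega$-categorical structures is listed as open in the survey~\cite[Figure~1]{MP}, where the problem is traced to~\cite[Question~4.7]{EJMMMP}. The usual example of such a group without automatic continuity, due to Cherlin and Hrushovski (see~\cite{Lascar}), is of no help here, since it has non-open subgroups of finite index. Nor is it enough just to take an infinite compact group with the small index property, such as the products of finite simple groups studied in~\cite{SST,Thomas}. We shall see that a product of this kind can have automatic continuity.

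Our method resembles the treatment of $\End(\mathbb{Q},\le)$ by Behrisch, Truss and Vargas-Garc\'ia~\cite[sections~4 and~5]{BTV}. Given an action of this monoid on a countable set, they apply the small index property of the subgroup $\Aut(\mathbb{Q},<)$ to assign a finite support to each point. They then use idempotents adapted to these supports to control the rest of the action. We carry out two analogous steps for a semidirect product $G=A\rtimes K$, where~$K$ is a product of finite groups~$K_j$ and~$A$ is a compact abelian group. The supports are provided by~$K$, and the idempotents are taken from its group algebra.

The point is that this method tolerates sums of unbounded length, because a subgroup is closed under all of them. A neighbourhood of the identity is not. We arrange that the images of our idempotents generate an open subgroup of~$A$, which gives the small index property. At the same time we arrange that $g-1$ has very small relative rank for $g\in K_j$ and large~$j$. This allows~$K$ to act continuously on von Neumann's continuous ring, and the self-injectivity of that ring provides a discontinuous equivariant map on~$A$.

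In section~\ref{sect:2} we define~$K$ and prove that points in its small actions have finite supports. In section~\ref{sect:3} we define~$G$ and prove that it has the small index property. The discontinuous homomorphism is constructed in section~\ref{sect:4}. In the final section both features are lifted to an oligomorphic group.

It remains to fix the topologies and some notation. The group $\Sym(\Omega)$ carries the topology of pointwise convergence, and a product $\Gamma=\prod_{j\ge1}\Gamma_j$ of finite groups carries the product topology. For $g\in\Gamma$ and $m\ge0$ we write $g=g_{\le m}\,g_{>m}$, where $g_{\le m}$ is trivial in all coordinates $j>m$ and $g_{>m}$ is trivial in all coordinates $j\le m$. The subgroups $\Gamma_{>m}=\{g_{>m}\colon g\in\Gamma\}$ form a base of neighbourhoods of the identity. We regard each~$\Gamma_j$ as a subgroup of~$\Gamma$. Vector spaces are over the two-element field~$\F$, and $[x,y]=xyx^{-1}y^{-1}$.

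\section{Main technical lemmas for~$K$}
\label{sect:2}

For each $j\ge1$, take a vector space $W_j=V_j\oplus U_j$ with
\[
\dim V_j=n_j=2^{2j+1},\qquad \dim W_j=d_j=2^{j+1}n_j.
\]
Let~$K_j$ be the group of all $g\in\GL(W_j)$ which fix~$U_j$ pointwise. We identify $L_j=\GL(V_j)$ with the subgroup of~$K_j$ preserving~$V_j$, and put
\[
L=\prod_{j\ge1}L_j\ \le\ K=\prod_{j\ge1}K_j.
\]
Our goal in this section is to show that homomorphisms from~$K$ to groups of weight less than~$2^{\aleph_0}$ are continuous. (The \emph{weight} of a space is the least size of a base for its topology.) We begin by reducing continuity to a condition on one element at a time.

\begin{lemma}\label{2.1}
Let~$\Gamma$ be a product of a sequence of finite groups, and~$\theta$ a homomorphism from~$\Gamma$ to a topological group. If $\theta(g_{>m})\to1$ as $m\to\infty$ for each $g\in\Gamma$, then~$\theta$ is continuous.
\end{lemma}
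\begin{proof}
If not, there is a neighbourhood~$O$ of~$1$ which contains none of the sets $\theta(\Gamma_{>m})$. Choose a neighbourhood~$O'$ of~$1$ with $O'O'\subseteq O$, and let $m_0=0$. Given~$m_{i-1}$, pick $h\in\Gamma_{>m_{i-1}}$ with $\theta(h)\notin O$, and then $m_i>m_{i-1}$ with $\theta(h_{>m_i})\in O'$. The element $h_i=h_{\le m_i}$ is trivial outside the interval $(m_{i-1},m_i]$, and $\theta(h_i)\notin O'$.

Let $g\in\Gamma$ agree with~$h_i$ on $(m_{i-1},m_i]$ for every~$i$. Then $h_i=g_{>m_{i-1}}(g_{>m_i})^{-1}$, so $\theta(h_i)\to1$ by hypothesis. This is a contradiction.
\end{proof}

For $r\ge2$, let~$C_r$ be the companion matrix of $X^r+X+1$. This polynomial has no root in~$\F$, so both~$C_r$ and $C_r+1$ are invertible. The next lemma combines two standard facts, on products of involutions~\cite{GHR} and on sums of invertible matrices~\cite{Zelinsky}. Over~$\F$ their proofs are short.

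\begin{lemma}\label{2.2}
Let $d\ge2$, and let $z\in\GL_{2d}(\F)$ be an involution such that $z-1$ has rank~$d$. Then every member of\/ $\GL_{2d}(\F)$ is a product of six conjugates of~$z$.
\end{lemma}
\begin{proof}
An invertible companion matrix over~$\F$ is the product of a transvection (or the identity) and a cyclic permutation matrix. Every permutation is a product of two permutations of square~$1$. So, by the rational canonical form, each member of $\GL_{2d}(\F)$ is a product of three elements of square~$1$.

For a $d\times d$ matrix~$Z$, put $u(Z)=\left(\begin{smallmatrix}1&Z\\0&1\end{smallmatrix}\right)$. If $g^2=1$ then $(g-1)^2=0$, and by the Jordan form the conjugacy class of~$g$ is determined by the rank $r\le d$ of $g-1$. Thus~$g$ is conjugate to $u(Z)$, where $Z=1_r\oplus 0_{d-r}$. There is a matrix~$P$ such that~$P$ and $P+Z$ are both invertible: take $P=1_d$ if $r=0$, $P=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)\oplus1_{d-2}$ if $r=1$, and $P=C_r\oplus1_{d-r}$ if $r\ge2$. Now $u(Z)=u(P)u(P+Z)$, and both factors are conjugate to~$z$.
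\end{proof}

For $6$-tuples $x=(x^1,\dots,x^6)$ and $y=(y^1,\dots,y^6)$ from a group, we write
\[
w(x,y)=[x^1,y^1]\,[x^2,y^2]\cdots[x^6,y^6].
\]

\begin{lemma}\label{2.3}
For each $g\in L_j$ there are $6$-tuples $x_1,\dots,x_j,y_1,\dots,y_j$ from~$L_j$ such that $w(x_i,y_i)=g$ for all~$i$, and $w(x_i,y_k)=1$ whenever $i\ne k$.
\end{lemma}
\begin{proof}
Consider the Heisenberg group $\F^j\times\F^j\times\F$, with multiplication
\[
(u,v,c)(u',v',c')=(u+u',\,v+v',\,c+c'+u\cdot v').
\]
Its order is~$n_j$, so its regular representation embeds it in~$L_j$. Let $z=(0,0,1)$, $a_i=(e_i,0,0)$ and $b_i=(0,e_i,0)$, where $e_1,\dots,e_j$ is the standard basis of~$\F^j$. Then $[a_i,b_i]=z$, and $[a_i,b_k]=1$ for $i\ne k$.

Since~$z$ permutes a basis of~$V_j$ in $2$-cycles, $z-1$ has rank $n_j/2$. By Lemma~\ref{2.2} we may write $g=\prod_{s=1}^6c_szc_s^{-1}$. Put $x_i^s=c_sa_ic_s^{-1}$ and $y_i^s=c_sb_ic_s^{-1}$.
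\end{proof}

We now spread these tuples along a binary tree and apply the pigeonhole principle. Commutation patterns of this sort go back to McKenzie~\cite{McKenzie}, and the use of a tree is familiar from~\cite{HHLS}.

\begin{lemma}\label{2.4}
Let~$\theta$ be a homomorphism from~$L$ to a topological group~$T$ of weight less than~$2^{\aleph_0}$. Then $\theta(g_{>m})\to1$ for each $g\in L$, and so~$\theta$ is continuous.
\end{lemma}
\begin{proof}
Suppose not. Then there are $g=(g_j)\in L$, an open neighbourhood~$O$ of~$1$ in~$T$, and $m_1<m_2<\cdots$ such that $\theta(g_{>m_s})\notin O$ for all~$s$. We may assume that $m_s\ge2^s$. Let~$\ell(j)$ be the number of~$s$ with $m_s<j$, so that $2^{\ell(j)}\le j$. By Lemma~\ref{2.3} there are $6$-tuples $x_{j,\sigma},y_{j,\sigma}$ from~$L_j$, indexed by the binary strings~$\sigma$ of length~$\ell(j)$, such that $w(x_{j,\sigma},y_{j,\tau})$ equals~$g_j$ if $\sigma=\tau$, and~$1$ otherwise.

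For an infinite binary sequence~$\alpha$, define $6$-tuples $x_\alpha,y_\alpha$ from~$L$ by giving them the $j$th coordinates $x_{j,\sigma},y_{j,\sigma}$, where~$\sigma$ consists of the first~$\ell(j)$ terms of~$\alpha$. Then $w(x_\alpha,y_\alpha)=g$. Suppose that~$\alpha$ and~$\beta$ first differ in their $s$th terms. They agree on their first~$\ell(j)$ terms exactly when $j\le m_s$, so $w(x_\alpha,y_\beta)=g_{\le m_s}$. Hence
\begin{equation}\label{Eq:tail}
w\bigl(\theta(x_\alpha),\theta(y_\beta)\bigr)^{-1}\,w\bigl(\theta(x_\alpha),\theta(y_\alpha)\bigr)=\theta(g_{>m_s})\notin O .
\end{equation}

Fix a base of~$T^6$ of size less than~$2^{\aleph_0}$. The group operations of~$T$ are continuous, so for each~$\alpha$ there is a member~$N_\alpha$ of this base which contains $\theta(y_\alpha)$ and satisfies
\[
w\bigl(\theta(x_\alpha),v\bigr)^{-1}\,w\bigl(\theta(x_\alpha),\theta(y_\alpha)\bigr)\in O\quad\text{for all }v\in N_\alpha .
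\]
There must be $\alpha\ne\beta$ with $N_\alpha=N_\beta$. Then $\theta(y_\beta)\in N_\alpha$, contrary to~\eqref{Eq:tail}. The last assertion follows from Lemma~\ref{2.1}.
\end{proof}

\begin{theorem}\label{2.5}
Every homomorphism from~$K$ to a topological group of weight less than~$2^{\aleph_0}$ is continuous. In particular, $K$ has both automatic continuity and the small index property.
\end{theorem}
\begin{proof}
Let~$Y_j$ be the set of linear maps $W_j\to U_j$ vanishing on~$U_j$. Each member of~$K_j$ has the form $(1+y)b$ with $y\in Y_j$ and $b\in L_j$. Let $a_j\in L_j$ have matrix~$C_{n_j}$ on~$V_j$. For $y\in Y_j$,
\[
[a_j,1+y]=1+y(a_j^{-1}-1).
\]
As $a_j^{-1}-1$ is invertible on~$V_j$, these commutators exhaust $1+Y_j$.

So, with $a=(a_j)\in L$, any $g\in K$ can be written as $[a,u]\,b$ for some $u\in K$ and $b\in L$. Working coordinatewise, $g_{>m}=[a_{>m},u]\,b_{>m}$. If~$\theta$ is a homomorphism as in the statement, then $\theta(a_{>m})\to1$ and $\theta(b_{>m})\to1$ by Lemma~\ref{2.4}. Hence $\theta(g_{>m})\to1$, and~$\theta$ is continuous by Lemma~\ref{2.1}.

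Finally, if $H\le K$ has index less than~$2^{\aleph_0}$, then $\Sym(K/H)$ has weight less than~$2^{\aleph_0}$. The action of~$K$ on $K/H$ is therefore continuous, and the stabilizer~$H$ is open.
\end{proof}

We shall use this in the following form, which corresponds to the assignment of finite supports in~\cite[section~4]{BTV}.

\begin{corollary}\label{2.6}
Let $K_{>r}$ act on a set of cardinality less than~$2^{\aleph_0}$. Then each point is fixed by $K_{>s}$ for some $s\ge r$.
\end{corollary}
\begin{proof}
Since $K_{>r}$ has finite index in~$K$, the stabilizer of a point has index less than~$2^{\aleph_0}$ in~$K$. It is open by Theorem~\ref{2.5}.
\end{proof}

\section{The small index property for~$G$}
\label{sect:3}

For $k\ge1$, let
\[
R_k=\End(W_1)\otimes\dots\otimes\End(W_k)=\End(W_1\otimes\dots\otimes W_k).
\]
For $j\le k$ we identify $\End(W_j)$ with the $j$th tensor factor of~$R_k$, so that members of different factors commute. Let~$A_k$ be the additive group of~$R_k$, and let $g=(g_j)\in K$ act on~$A_k$ as left multiplication by $g_1g_2\cdots g_k$. We put
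\[
A=\prod_{k\ge1}A_k,\qquad G=A\rtimes K,
\]
with multiplication $(a,g)(a',g')=(a+g\cdot a',gg')$ and the product topology. Thus~$G$ is the inverse limit of the finite groups $(A_1\times\dots\times A_k)\rtimes(K_1\times\dots\times K_k)$. It is a second countable profinite group, and so is topologically isomorphic to a closed subgroup of $\Sym(\N)$.

To study subgroups of~$A$ we introduce some operators. Fix a basis of~$W_j$ whose first~$n_j$ members span~$V_j$ and whose other members span~$U_j$. For $1\le u,v\le d_j$, let $E^j_{uv}\in\End(W_j)$ send the $v$th basis vector to the $u$th, and the others to~$0$. Define $\varepsilon^j_{uv}\colon A\to A$ by
\[
(\varepsilon^j_{uv}a)_k=\begin{cases}E^j_{uv}a_k&\text{if }k\ge j,\\ 0&\text{if }k<j.\end{cases}
\]
These operators are additive and act coordinatewise. Those with different superscripts commute, and those with the same superscript multiply like matrix units. Also,
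\begin{equation}\label{Eq:sum}
\sum_{u=1}^{d_j}\varepsilon^j_{uu}a=a_{>j-1}\quad\text{for all }a\in A.
\end{equation}
An invariant subgroup of~$A$ need not be preserved by all the $\varepsilon^j_{uv}$, but the first two columns will be enough.

\begin{lemma}\label{3.1}
Let~$A'$ be a $K_j$-invariant subgroup of~$A$, and let $1\le u\le d_j$ and $v\in\{1,2\}$. Then $\varepsilon^j_{uv}A'\subseteq A'$. Moreover, if the coset $a+A'$ is fixed by~$K_j$, then $\varepsilon^j_{uv}a\in A'$.
\end{lemma}
\begin{proof}
Suppose first that $u\ne v$. Since the $v$th basis vector lies in~$V_j$, the transvection $t=1+E^j_{uv}$ belongs to~$K_j$. It acts trivially on~$A_k$ for $k<j$, so $\varepsilon^j_{uv}a=t\cdot a-a$ for all $a\in A$. Both assertions follow. The case $u=v$ is then a consequence of $\varepsilon^j_{11}=\varepsilon^j_{12}\varepsilon^j_{21}$ and $\varepsilon^j_{22}=\varepsilon^j_{21}\varepsilon^j_{12}$.
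\end{proof}

Now fix $r\ge0$, and for $j>r$ let
\[
h_j=\varepsilon^{r+1}_{22}\,\varepsilon^{r+2}_{22}\cdots\varepsilon^{j-1}_{22}\,\varepsilon^{j}_{11},
\]
where $h_{r+1}=\varepsilon^{r+1}_{11}$.

\begin{lemma}\label{3.2}
The following statements hold.
\begin{enumerate}[{\upshape(i)}]
\item Each~$h_j$ is idempotent, $h_jA\subseteq A_{>j-1}$, and $h_ih_j=0$ for $i\ne j$.
\item If~$A'$ is a $K_{>r}$-invariant subgroup of~$A$ and $h_jA\subseteq A'$, then $A_{>j-1}\subseteq A'$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) The operator~$h_j$ is a product of commuting idempotents, one of which is~$\varepsilon^j_{11}$. This gives the first two claims. If $i<j$, then $h_ih_j$ and $h_jh_i$ both have the factor $\varepsilon^i_{11}\varepsilon^i_{22}=0$.

(ii) Put $v_i=2$ for $r<i<j$, and $v_j=1$. For each tuple $\bar u=(u_{r+1},\dots,u_j)$ with $1\le u_i\le d_i$, let
\[
\alpha_{\bar u}=\prod_{i=r+1}^j\varepsilon^i_{u_iv_i},\qquad
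\beta_{\bar u}=\prod_{i=r+1}^j\varepsilon^i_{v_iu_i}.
\]
Then $\alpha_{\bar u}h_j\beta_{\bar u}=\prod_i\varepsilon^i_{u_iu_i}$. Summing over~$\bar u$ and using~\eqref{Eq:sum}, we find that
\begin{equation}\label{Eq:full}
a=\sum_{\bar u}\alpha_{\bar u}\,h_j\,\beta_{\bar u}\,a\quad\text{for all }a\in A_{>j-1}.
\end{equation}
Each $h_j\beta_{\bar u}a$ lies in~$A'$ by hypothesis, and each~$\alpha_{\bar u}$ preserves~$A'$ by Lemma~\ref{3.1}. As the sum is finite, $a\in A'$.
\end{proof}

We can now play the idempotents against the supports. The passage to a single infinite sum is the `gliding hump' device from the theory of Banach algebras (compare~\cite{BC}).

\begin{lemma}\label{3.3}
Any $K_{>r}$-invariant subgroup~$A'$ of~$A$ of index less than~$2^{\aleph_0}$ is open.
\end{lemma}
\begin{proof}
Suppose that~$A'$ is not open. Then it contains no $A_{>j-1}$, so by Lemma~\ref{3.2}(ii) we may choose $b_j\in h_jA\setminus A'$ for each $j>r$. As $b_j\in A_{>j-1}$, the sum $b=\sum_{j>r}b_j$ is finite in each coordinate, and defines a member of~$A$. The operators act coordinatewise, so Lemma~\ref{3.2}(i) gives
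\[
h_jb=b_j\notin A'\quad\text{for all }j>r.
\]

Now $K_{>r}$ acts on $A/A'$. By Corollary~\ref{2.6}, the point $b+A'$ is fixed by $K_{>s}$ for some $s\ge r$. Take $j>s$. By Lemma~\ref{3.1}, $\varepsilon^j_{11}b\in A'$, and the other factors of~$h_j$ preserve~$A'$. Hence $h_jb\in A'$, which is a contradiction.
\end{proof}

\begin{theorem}\label{3.4}
The profinite group $G=A\rtimes K$ has the small index property.
\end{theorem}
\begin{proof}
Let $H\le G$ have index less than~$2^{\aleph_0}$. Then $H\cap K$ has index less than~$2^{\aleph_0}$ in~$K$, so by Theorem~\ref{2.5} it contains some~$K_{>r}$. The subgroup $A'=H\cap A$ has index less than~$2^{\aleph_0}$ in~$A$, and is normalized by~$K_{>r}$. By Lemma~\ref{3.3} it is open in~$A$. Thus~$H$ contains the neighbourhood $A'K_{>r}$ of the identity, and is open.
\end{proof}

We remark that the sum in~\eqref{Eq:full} has $d_{r+1}\cdots d_j$ terms, and that the size of this number played no part in the proof. We have also made no use yet of the fact that~$U_j$ is much larger than~$V_j$.

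\section{A discontinuous homomorphism on~$G$}
\label{sect:4}

Embed~$R_k$ in~$R_{k+1}$ by $x\mapsto x\otimes1$, and let $R=\bigcup_kR_k$. For $x\in R_k$, let $\rk(x)$ be the rank of~$x$ divided by $d_1\cdots d_k$. This does not depend on~$k$, and it satisfies
\[
\rk(1)=1,\qquad \rk(x+y)\le\rk(x)+\rk(y),\qquad \rk(xy)\le\min(\rk(x),\rk(y)).
\]
So $\rk(x-y)$ is a metric on~$R$, and the ring operations and the function~$\rk$ extend continuously to the completion~$\hR$. Since~$R$ is countable, $\hR$ is a Polish ring. It is the continuous ring over~$\F$ introduced by von Neumann.

We need one substantial fact about~$\hR$. The completion of a von Neumann regular ring with respect to a rank function is a regular ring which is both left and right self-injective~\cite[Theorems~19.6 and~19.7]{Goodearl}. This applies here, as~$R$ is a union of full matrix algebras. Left self-injectivity means that any $\hR$-linear map into~$\hR$, defined on a submodule of a left $\hR$-module, extends to the whole module. We use it to obtain a kind of generalized limit. A comparable extension argument produces discontinuous derivations on algebras of measurable functions in~\cite{BCS}.

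\begin{lemma}\label{4.1}
There is a left $\hR$-linear map $\lambda\colon\prod_{k\ge1}\hR\to\hR$ which takes the value~$x$ on every sequence that is eventually equal to~$x$.
\end{lemma}
\begin{proof}
The eventually constant sequences form a submodule, on which the prescribed map is linear. Extend it by self-injectivity.
\end{proof}

Let $p_j\in\End(W_j)$ be the projection onto~$U_j$ along~$V_j$. By the choice of~$K_j$ and~$d_j$, all $g_j\in K_j$ satisfy
\begin{equation}\label{Eq:rank}
g_jp_j=p_j,\qquad \rk(g_j-1)\le2^{-j-1},\qquad \rk(p_j-1)=2^{-j-1}.
\end{equation}

\begin{lemma}\label{4.2}
For $g=(g_j)\in K$ and $k\ge0$, the limits
\[
\rho(g)=\lim_{l\to\infty}g_1g_2\cdots g_l,\qquad q_k=\lim_{l\to\infty}p_{k+1}p_{k+2}\cdots p_l
\]
exist in~$\hR$, and the following statements hold.
\begin{enumerate}[{\upshape(i)}]
\item The map~$\rho$ is a homomorphism from~$K$ to the group of units of~$\hR$.
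\item $\rho(g)\,x\,q_k=g_1\cdots g_k\,x\,q_k$ for all $k\ge1$ and $x\in R_k$.
\item $p_1\cdots p_k\,q_k=q_0$ for all~$k$, and $q_0\ne0$.
\end{enumerate}
\end{lemma}
\begin{proof}
By~\eqref{Eq:rank}, the $l$th factor changes either partial product by an element of rank at most $2^{-l-1}$. So both sequences are Cauchy.

(i) Different tensor factors commute, so each map $g\mapsto g_1\cdots g_l$ is multiplicative and sends~$1$ to~$1$. The same is true of the limit.

(ii) For $l>k$, the elements $g_{k+1},\dots,g_l$ commute with~$x$. Hence by~\eqref{Eq:rank},
\[
g_1\cdots g_l\,x\,p_{k+1}\cdots p_l
=g_1\cdots g_k\,x\,(g_{k+1}p_{k+1})\cdots(g_lp_l)
=g_1\cdots g_k\,x\,p_{k+1}\cdots p_l .
\]
Now let $l\to\infty$.

(iii) The equation is immediate from the definition. Also $\rk(q_0-1)\le\sum_{j\ge1}2^{-j-1}=\frac12$, so $q_0\ne0$.
\end{proof}

Our target group is $T=\GL_2(\hR)$. The ring $M_2(R)$ is again a union of matrix algebras with a normalized rank, and its completion is $M_2(\hR)$, with the topology of entrywise convergence. On~$T$ the metric $\rk(x-y)$ is bi-invariant. Inversion is an isometry, since $x^{-1}-y^{-1}=x^{-1}(y-x)y^{-1}$. In particular, the inverses of a Cauchy sequence in~$T$ form a Cauchy sequence, so~$T$ is complete. Thus~$T$ is a Polish group with a bi-invariant metric.

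\begin{theorem}\label{4.3}
There is a discontinuous homomorphism $\Theta\colon G\to T$. So~$G$ is a closed subgroup of\/ $\Sym(\N)$ which has the small index property but not automatic continuity.
\end{theorem}
\begin{proof}
Define an additive map $\varphi\colon A\to\hR$ by
\[
\varphi(a)=\lambda(a_1q_1,\,a_2q_2,\,a_3q_3,\dots).
\]
For $g\in K$, Lemma~\ref{4.2}(ii) says that $(g\cdot a)_k\,q_k=\rho(g)\,a_kq_k$ for every~$k$. As~$\lambda$ is left $\hR$-linear, $\varphi(g\cdot a)=\rho(g)\varphi(a)$. Together with Lemma~\ref{4.2}(i), this shows that
\[
\Theta(a,g)=\begin{pmatrix}\rho(g)&\varphi(a)\\0&1\end{pmatrix}
\]
defines a homomorphism from~$G$ to~$T$.

Let $c\in A$ have coordinates $c_k=p_1\cdots p_k$. Then $c_kq_k=q_0$ for all~$k$, by Lemma~\ref{4.2}(iii). So for each~$m$, the sequence to which~$\lambda$ is applied in computing $\varphi(c_{>m})$ is eventually equal to~$q_0$. Hence
\[
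\Theta(c_{>m},1)=\begin{pmatrix}1&q_0\\0&1\end{pmatrix}\ne1\quad\text{for all }m.
\]
Since $(c_{>m},1)$ tends to the identity of~$G$, the homomorphism~$\Theta$ is discontinuous. The last statement follows from Theorem~\ref{3.4}.
\end{proof}

The only non-constructive step was the choice of~$\lambda$. Some such step is to be expected, since Baire measurable homomorphisms between Polish groups are continuous.

\section{Lifting the example to an $\omega$-categorical structure}
\label{sect:5}

A permutation group on a countably infinite set is \emph{oligomorphic} if it has finitely many orbits on $n$-tuples for each~$n$. The closed oligomorphic groups are exactly the automorphism groups of countable $\omega$-categorical structures. Every second countable profinite group~$P$ is a quotient of such a group, by a construction due to Cherlin and Hrushovski and to Evans and Hewitt~\cite{Lascar,EH} (see also~\cite{BEKP}). We give a version of this construction, and check that it carries the small index property upwards.

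Let $P_2\ge P_3\ge\cdots$ be open normal subgroups of~$P$ which form a base at the identity. For each $n\ge2$, take one $n$-ary relation symbol for each coset of~$P_n$. Then~$P$ acts faithfully and continuously on the set of symbols by left translation. It preserves arities, and~$P_n$ fixes all symbols of arity at most~$n$.

Let~$\mathcal{C}$ be the class of finite structures in this language in which relations hold only of tuples with distinct entries. It is closed under substructures and free amalgamation, and it has finitely many isomorphism types of each size. Let~$M$ be its Fra\"iss\'e limit, and put $\Phi=\Aut(M)$. Then~$\Phi$ is oligomorphic and transitive. By free amalgamation it has \emph{no algebraicity}, meaning that the pointwise stabilizer $\Phi_{(F)}$ of a finite set~$F$ has only infinite orbits outside~$F$.

The next lemma is a standard application of the method of~\cite{HHLS}. We include the argument because the language is infinite.

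\begin{lemma}\label{5.1}
The group~$\Phi$ has the small index property.
\end{lemma}
\begin{proof}
By Herwig's theorem~\cite{Herwig}, every finite structure~$B$ in a finite relational language is a substructure of a finite structure~$B'$ such that all partial automorphisms of~$B$ extend to automorphisms of~$B'$. If $B\in\mathcal{C}$, only the finitely many symbols of arity at most~$|B|$ can hold in~$B$, and we apply the theorem to these. We then delete from the relations of~$B'$ all tuples with a repeated entry, and interpret the other symbols as empty. This changes nothing in~$B$ and destroys no automorphism of~$B'$, so we may take $B'\in\mathcal{C}$.

An \emph{$n$-system} is a member of~$\mathcal{C}$ together with~$n$ partial automorphisms. We have just seen that each $n$-system embeds in one whose maps are automorphisms. Systems of the latter kind can be amalgamated, over a common subsystem of the same kind or over the empty set, by taking the free amalgam and the unions of the corresponding automorphisms. So the $n$-systems have the joint embedding property, and a cofinal subclass of them has the amalgamation property. By~\cite[Theorem~6.2]{KR} these conditions imply that~$\Phi$ has a comeagre orbit on~$\Phi^n$ under diagonal conjugation. As this holds for every~$n$, the group~$\Phi$ has ample generics. A Polish group with ample generics has the small index property~\cite[Theorem~6.9]{KR}.
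\end{proof}

We now allow the relations to be permuted by~$P$. Let~$\Sigma$ be the group of all pairs $(\sigma,\pi)\in\Sym(M)\times P$ such that
\[
M\models S(\bar a)\iff M\models(\pi S)(\sigma\bar a)
\]
for all symbols~$S$ and tuples~$\bar a$ of the appropriate length. Let $\chi\colon\Sigma\to P$ be the second projection.

\begin{lemma}\label{5.2}
The following statements hold.
\begin{enumerate}[{\upshape(i)}]
\item The first projection identifies~$\Sigma$, as a topological group, with a closed subgroup of\/ $\Sym(M)$ containing~$\Phi$.
\item The map~$\chi$ is a continuous open surjection with kernel~$\Phi$.
\item If~$P$ has the small index property, then so does~$\Sigma$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) The group~$\Sigma$ is closed in $\Sym(M)\times P$, and~$P$ is compact. So the first projection is a closed continuous map on~$\Sigma$. Distinct symbols have distinct interpretations in~$M$, so $(1,\pi)\in\Sigma$ only if $\pi=1$, and the projection is injective. Its image clearly contains~$\Phi$.

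(ii) Continuity and the description of the kernel are clear. For $\pi\in P$, let~$M^\pi$ be the structure on the domain of~$M$ in which~$S$ is interpreted as $\pi S$ is in~$M$. It is homogeneous with age~$\mathcal{C}$, so there is an isomorphism $\sigma\colon M\to M^\pi$. Then $(\sigma,\pi)\in\Sigma$, and so~$\chi$ is surjective.

Now let $F\subseteq M$ be finite, and let $\pi\in P_n$, where $n\ge\max(2,|F|)$. Then~$M$ and~$M^\pi$ induce the same structure on~$F$, so by homogeneity~$\sigma$ may be chosen to fix~$F$ pointwise. Thus $\chi(\Sigma_{(F)})\supseteq P_n$. By~(i) the groups $\Sigma_{(F)}$ form a base at the identity, and so~$\chi$ is open.

(iii) Let $H\le\Sigma$ have index less than~$2^{\aleph_0}$. By Lemma~\ref{5.1}, $H$ contains $\Phi_{(F)}$ for some finite~$F$. Put $H'=H\cap\Sigma_{(F)}$. This also has index less than~$2^{\aleph_0}$ in~$\Sigma$, so $\chi(H')$ has index less than~$2^{\aleph_0}$ in~$P$, and is open. Since~$H'$ contains the kernel $\Phi_{(F)}$ of the restriction of~$\chi$ to $\Sigma_{(F)}$,
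\[
H'=\Sigma_{(F)}\cap\chi^{-1}(\chi(H')).
\]
Hence~$H'$ is open, and so is~$H$.
\end{proof}

\begin{theorem}\label{5.3}
There is a countable $\omega$-categorical structure, transitive and without algebraicity, whose automorphism group has the small index property but not automatic continuity. More precisely, every subgroup of index less than~$2^{\aleph_0}$ is open, and there is a discontinuous homomorphism to a Polish group with a bi-invariant metric.
\end{theorem}
\begin{proof}
Take $P=G$. By Lemma~\ref{5.2}(i), $\Sigma$ is a closed subgroup of $\Sym(M)$ containing~$\Phi$. So it is oligomorphic, transitive and without algebraicity, and it is the automorphism group of an $\omega$-categorical structure. It has the small index property by Theorem~\ref{3.4} and Lemma~\ref{5.2}(iii). If the homomorphism $\Theta\chi\colon\Sigma\to T$ were continuous, then~$\Theta$ would be too, since~$\chi$ is an open surjection. This would contradict Theorem~\ref{4.3}.
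\end{proof}

In terms of reconstruction, this says that the abstract group~$\Sigma$ determines its open subgroups, and yet carries more than one second countable topology having those open subgroups.

\begin{corollary}\label{5.4}
The oligomorphic group~$\Sigma$ has a second countable group topology which is strictly finer than the topology of pointwise convergence and has the same open subgroups.
\end{corollary}
\begin{proof}
Take the topology induced by the embedding $g\mapsto(g,\Theta\chi(g))$ of~$\Sigma$ into $\Sym(M)\times T$. It is a second countable group topology, and it is strictly finer because $\Theta\chi$ is discontinuous for pointwise convergence. Any subgroup which is open in it has countable index, and so was already open by Theorem~\ref{5.3}.
\end{proof}

Our construction leaves two natural cases undecided. The group~$\Sigma$ has an infinite profinite quotient, and we do not know whether there is an example which is homogeneous in a finite relational language. We also do not know whether the small index property for a closed subgroup of $\Sym(\N)$ forces its unitary representations on separable Hilbert spaces to be continuous.

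\end{document}
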